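\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem*{mainlem}{Main lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dreg}{\mathcal D}
\newcommand{\Haus}{\mathfrak H}
\newcommand{\pot}{\mathfrak a}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Scaling limit of loop erased random walk --- erasing on a net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that loop-erased random walk has a scaling limit in
every bounded, finitely connected open subset of the plane. It rests on a
determinant identity, the asymptotics of the potential kernel and the weak
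Beurling estimate.
\end{abstract}

\maketitle

\section{Introduction}

Run a simple random walk on $\delta\ZZ^2$ from a point of a bounded open set
$\dreg$ until it reaches the boundary, and delete each loop at the moment it
closes. The simple path that remains is Lawler's loop-erased random walk
\cite{L80}. The walk converges to Brownian motion as $\delta\to0$, but this
does not make the erased path converge, since two walks that are uniformly
close can have very different erasures.

Schramm \cite{S00} identified the only possible conformally invariant limit.
Lawler, Schramm and Werner \cite{LSW04} proved convergence to it in simply
connected domains, using L\"owner's equation, a martingale observable and a
compactness argument. Their method was carried to finitely connected domains
by Zhan \cite{Z08} and to other planar graphs by Yadin and Yehudayoff
\cite{YY11}. Kozma \cite{K02} proved, without L\"owner's equation, that the
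limit along $\delta=2^{-n}$ exists in every bounded finitely connected open
set. He refines the lattice one square at a time, which calls for a potential
theory of graphs sewn from two lattices, including one computer-assisted
estimate. A third route was found recently by Cai \cite{C26} in the plane and
developed by Cai, Li and Shiraishi \cite{CLS26} in three dimensions. There one
shows that a subsequential limit, decorated with a Brownian loop soup, is a
Brownian trace, and then that this property determines the law, by testing it
against scaling limits of an ``entangled'' loop-erasure of several paths.

Here we prove Kozma's theorem again, for the same class of sets and with
$\delta\to0$ in any manner. The statement is in section \ref{sec:limit}. The
point of the new proof is how little it needs. It has no L\"owner equation,
interpolating graphs, loop soups, spanning trees or time reversal, and no
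subsequential limit has to be studied.

The closest earlier work is by Cao \cite{C22}. Building on an idea of Hattori
and Mizuno \cite{HM14}, he showed that the law of a loop-erased Markov chain
does not change if the loops based in a given set of states are erased first.
He used this to construct scaling limits, by approximation with finite sets,
in spaces where single points have positive capacity, and he raised the
question of removing that assumption, which fails in the plane. Our lemma
\ref{lem:cao} is his identity, with a different and shorter proof. The plan of
comparing $\delta$ with $\delta/2$ and summing a power-law error is Kozma's,
and lemma \ref{lem:loops} is a relative of Schramm's estimate on quasi-loops
\cite[lemma 3.4]{S00}.

\subsection{About the proof}

Brownian motion misses points, but the walk on $\delta\ZZ^2$ hits a given
vertex with probability of order $1/\log\delta^{-1}$. So let $V\subset\dreg$
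be a net whose spacing is a very small power of $\delta$, and let $W$ be the
list of points of $V$ that the walk visits.

The net is fine enough for $W$ to determine the law of the loop-erased walk,
up to a small error. Indeed, erase first only the loops based at points of
$V$. What is left stays close to the loop-erasure of $W$. It has no large
loops, because a walk that returns to an earlier part of the path soon hits
one of the net points on that part. Erasing the remaining loops therefore
changes little, and by Cao's identity it gives the correct law.

The net is also coarse enough for the law of $W$ to be nearly independent of
the mesh. Indeed, $W$ is a Markov chain, determined by the restriction of the
Green function to $V\times V$. When $\delta$ is halved, this matrix is
unchanged up to a negligible error, except that $\frac2\pi\log2$ is added to
the diagonal. To remove this discrepancy we attach a leaf to each net point
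and record the visits to the leaves. Leaves have no effect on the loop-erased
walk, and they let us add a constant of our choice to the diagonal.

\subsection{Reading recommendations}

Section \ref{sec:gen} contains Cao's identity and three standard random walk
estimates; a reader who knows the latter needs only lemma \ref{lem:cao}.
Section \ref{sec:leaves} introduces the leaves. The two halves of the argument
above are lemmas \ref{lem:loops} and \ref{lem:itin}. They are combined in the
main lemma, and section \ref{sec:limit} sums the errors.

\section{Generalities}\label{sec:gen}

\subsection{Notations}

Throughout, $\dreg\subset\CC$ is bounded and open, $a\in\dreg$, and $\dreg$ is
\emph{finitely connected}, meaning that $\CC\setminus\dreg$ has finitely many
components. A component consisting of one point is a \emph{puncture}. Positive
constants $C,c$ may depend on $\dreg$ and $a$, and the mesh $\delta$ is always
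assumed small in terms of $\dreg$ and $a$.

For $z\in\CC$ let $z^\delta$ be a vertex of $\delta\ZZ^2$ nearest to $z$. We
use the discrete boundary of \cite{K02}. Thus $\partial_\delta\dreg$ consists
of the vertices in $\dreg$ incident to an open edge not contained in $\dreg$,
and the vertices outside $\dreg$ incident to an open edge that meets $\dreg$.
Put $\dreg_\delta=(\dreg\cap\delta\ZZ^2)\setminus\partial_\delta\dreg$. We
write $R$ for simple random walk on $\delta\ZZ^2$, $T$ for the time at which
the process under discussion reaches $\partial_\delta\dreg$, and $R_\delta$
for the walk started at $a^\delta$ and stopped at $T$. Every vertex of
$\partial_\delta\dreg$ is within $\delta$ of $\partial\dreg$, and a walk
started in $\dreg_\delta$, drawn as a polygonal line, stays in $\dreg$ before
time $T$.

Let $\Haus$ be the compact space of nonempty closed subsets of
$\overline\dreg$, with the Hausdorff distance $d_\Haus$. A lattice path,
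together with its edges, is regarded as an element of $\Haus$.

Let $\omega=(\omega_0,\dots,\omega_n)$ be a sequence of states and $U$ a set
of states. Put $Y_0=(\omega_0)$. If $\omega_t\in U$ and $\omega_t$ already
occurs in $Y_{t-1}$, obtain $Y_t$ by removing everything after that
occurrence. Otherwise obtain $Y_t$ by appending $\omega_t$ to $Y_{t-1}$. The
\emph{partial loop-erasure} $\LE_U(\omega)$ is $Y_n$. It is
\emph{$U$-simple}, that is, no state of $U$ occurs in it twice. When $U$
contains all states we get the usual loop-erasure $\LE(\omega)$.

\subsection{Auxiliary results}

\begin{lem}[Cao {\cite[theorem 1.1]{C22}}]\label{lem:cao}
Let $X$ be a Markov chain, started at a fixed state of a finite set $\Omega$
and stopped on leaving $\Omega$, which it does almost surely from every state.
For any $U\subset\Omega$, the paths $\LE(\LE_U(X))$ and $\LE(X)$ have the same
law.
\end{lem}

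\begin{proof}
Let $P$ be the transition matrix and $p(\omega)$ the product of its entries
along a path $\omega$. Let $\Delta(A)$ be the determinant of $I-P$ restricted
to $\Omega\setminus A$. By Cramer's rule, the paths from $v$ to $v$ in
$\Omega\setminus A$ have total weight $\Delta(A\cup\{v\})/\Delta(A)$.

From now on all paths run from the initial state to their first exit from
$\Omega$. Let $\eta$ be $U$-simple, and let $v_1,\dots,v_k$ be its states in
$U$, in order. The paths $\omega$ with $\LE_U(\omega)=\eta$ are obtained, each
exactly once, by inserting at every $v_i$ a possibly trivial loop in
$\Omega\setminus\{v_1,\dots,v_{i-1}\}$; this loop ends at the last visit of
$\omega$ to $v_i$. The product of the loop weights telescopes, so
\begin{equation}\label{eq:law}
 \Delta(\emptyset)\sum_{\omega:\,\LE_U(\omega)=\eta}p(\omega)
 =p(\eta)\,\Delta(\eta\cap U).
\end{equation}
(For $U=\Omega$ this is Lawler's formula, see \cite[chapter 9]{LL10}.)

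Now multiply row $v$ of $P$ by a variable $t_v\in[0,1]$, for each $v\in U$,
and write $p_t$ and $\Delta_t$ for the new weights and determinants. The same
computation for the full erasure gives, for every simple path $\gamma$,
\[
 \sum_{\omega:\,\LE(\omega)=\gamma}p_t(\omega)\,\Delta_t(\emptyset)
 =p_t(\gamma)\,\Delta_t(\gamma).
\]
This is an identity of absolutely convergent power series in the $t_v$. Delete
from both sides all monomials divisible by some $t_v^2$. The right side does
not change, since each $t_v$ occurs in at most one of its two factors, and
with degree at most one. On the left, the term of $\omega$ disappears unless
$\omega$ is $U$-simple. If it is, the effect is to put $t_v=0$ in
$\Delta_t(\emptyset)$ for all $v\in\omega\cap U$, which turns this determinant
into $\Delta_t(\omega\cap U)$. Setting all $t_v=1$ in the result, we get
\[
 \sum_{\substack{\eta\ U\text{-simple}\\ \LE(\eta)=\gamma}}
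 p(\eta)\,\Delta(\eta\cap U)=p(\gamma)\,\Delta(\gamma).
\]
After division by $\Delta(\emptyset)$, by \eqref{eq:law}, the left side is
$\PP(\LE(\LE_U(X))=\gamma)$ and the right side is $\PP(\LE(X)=\gamma)$.
\end{proof}

\begin{lem}[{\cite[theorem 4.4.4 and proposition 4.6.2]{LL10}}]\label{lem:pot}
There are a constant $\kappa$ and a function $\pot$ on $\ZZ^2$, with
$\pot(0)=0$ and $\pot(z)=\frac2\pi\log|z|+\kappa+O(|z|^{-2})$, such that the
following holds. If $A\subset\delta\ZZ^2$ is finite, $x,y\in A$, and $\sigma$
is the exit time from $A$, then the expected number of visits to $y$ before
$\sigma$ by the walk from $x$ is
\[
 G_A(x,y)=\EE_x\,\pot\Big(\frac{R(\sigma)-y}{\delta}\Big)
          -\pot\Big(\frac{x-y}{\delta}\Big).
\]
\end{lem}

The probability of visiting $y$ before $\sigma$ is $G_A(x,y)/G_A(y,y)$. If $A$
is the disc of radius $2s$ about $y$, where $C\delta\le s\le1$, and
$|x-y|\le s$, then the numerator is at least $c$ and the denominator is at
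most $C\log\delta^{-1}$. Hence, for such $x,y,s$,
\begin{equation}\label{eq:hit}
 \PP_x(R\text{ visits $y$ before getting to distance $2s$ from $y$})
 \ge \frac{c}{\log\delta^{-1}}.
\end{equation}

\begin{lem}[weak Beurling estimate]\label{lem:beurling}
There is an absolute constant $\alpha\in(0,1)$ with the following property. If
$K\subset\CC$ is connected and $\diam K\ge s$, then the walk from $x$, drawn
as a polygonal line, gets to distance $s$ from $x$ before meeting $K$ with
probability at most $C\big((d(x,K)+\delta)/s\big)^\alpha$. The same holds for
Brownian motion, with $\delta=0$.
\end{lem}

This is classical, see \cite[lemma 2.1]{S00}. The set $K$ crosses at least
$\log_2\frac{s}{d(x,K)+\delta}-C$ dyadic annuli about $x$ of width greater
than $C\delta$. In each of them the walk has conditional probability at least
$c$ of closing a loop around $x$, and so of meeting $K$.

\emph{Until section \ref{sec:limit} we assume that $\dreg$ has no punctures.}
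The components of $\CC\setminus\dreg$ then have diameter at least $c$. Since
$\dreg$ is bounded, lemma \ref{lem:beurling} applied to the nearest component
gives
\begin{equation}\label{eq:bdry}
 \PP_x(\diam R[0,T]\ge s)\le
 C\Big(\frac{d(x,\partial\dreg)+\delta}{s}\Big)^\alpha
 \qquad(x\in\dreg_\delta,\ s>0),
\end{equation}
and likewise for Brownian motion stopped on $\partial\dreg$.

\begin{lem}\label{lem:exit}
Let $f$ be a $1$-Lipschitz function on $\CC$, and let $h(z)$ be the expected
value of $f$ at the point where Brownian motion from $z$ leaves $\dreg$. If
$z\in\dreg$ and $d(z,\partial\dreg)\ge2\delta^{1/4}$, then
\[
 |\EE_{z^\delta}f(R(T))-h(z)|\le C\delta^{\alpha/4}.
\]
\end{lem}

\begin{proof}
We may assume $f(a)=0$, so that $|h|\le C$. Let $s=\delta^{1/4}$ and let
$\sigma\le T$ be the first time at which $R$ is within $s$ of $\partial\dreg$.
Since $|R(n)|^2-n\delta^2$ is a martingale, $\EE\sigma\le C\delta^{-2}$. Since
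$h$ is harmonic, its derivatives of order $k\le3$ are $O(s^{-k})$ at distance
at least $s/2$ from $\partial\dreg$. By Taylor's formula, each step before
$\sigma$ changes $h(R)$ by $O(\delta^3s^{-3})$ in conditional mean. Therefore
\[
 \EE_{z^\delta}h(R(\sigma))=h(z^\delta)+O(\delta s^{-3})=h(z)+O(s).
\]
At $x=R(\sigma)$, integrating the tail bound \eqref{eq:bdry} shows that both
$h(x)$ and $\EE_xf(R(T))$ equal $f(x)+O(s^\alpha)$. The strong Markov property
at $\sigma$ completes the proof.
\end{proof}

\section{The graph with leaves}\label{sec:leaves}

Fix a small $\delta_0$. In this section and the next, the mesh $\delta$ lies
in $[\frac12\delta_0,\delta_0]$. Put
\[
 r=\delta_0^{\alpha/24},\qquad \ell=r^{1/2},\qquad
 \epsilon=\ell^{\alpha/7},\qquad L=\log\delta_0^{-1}.
\]
Thus $\delta\ll r\ll\ell\ll\epsilon^3\ll1$, and each ratio beats every power
of $L$. Let $V\ni a$ be a maximal set of points of $\dreg$ at distance at
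least $r$ from one another and from $\partial\dreg$. Then $\#V\le Cr^{-2}$,
and every point of $\dreg$ is within $r$ of $V\cup\partial\dreg$. None of
these objects depends on $\delta$.

\begin{defn*}
Let $\lambda=1+\frac2\pi\log(2\delta/\delta_0)\in[1,2]$. For each $v\in V$ add
to $\delta\ZZ^2$ a new state $v^*$, called a \textbf{leaf}, and let $V^*$ be
the set of leaves. The Markov chain $X$ moves as follows.
\begin{enumerate}
\item From $v^\delta$, where $v\in V$, it goes to $v^*$ with probability
$1/(1+\lambda)$, and otherwise makes a simple random walk step.
\item From $v^*$ it goes to $v^\delta$ with probability $1/\lambda$, and
otherwise stays at $v^*$.
\item From any other vertex it makes a simple random walk step.
\end{enumerate}
Unless stated otherwise, $X$ starts at $a^*$ and is stopped on
$\partial_\delta\dreg$. Its \textbf{itinerary} $W_\delta$ is the sequence of
points of $V$ obtained by writing down $v$ each time $X$ is at $v^*$.
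\end{defn*}

For all geometric purposes the leaf $v^*$ is located at $v^\delta$. If the
trips to the leaves are left out, $X$ becomes $R_\delta$. In this coupling
$\LE(X)$ is $a^*$ followed by $\LE(R_\delta)$, so the two are the same element
of $\Haus$.

\subsection{Global estimates}

\begin{lem}\label{lem:itin}
The expected length of $W_\delta$ is at most $CLr^{-2}$. The itineraries
$W_\delta$ and $W_{\delta_0}$ can be coupled so that they differ with
probability at most $CLr$.
\end{lem}

\begin{proof}
The itinerary is a killed Markov chain on $V$. Let $Q$ be its substochastic
transition matrix and $M=(I-Q)^{-1}$, so that $M(v,w)$ is the expected time
spent at $w^*$ by $X$ started at $v^*$. A stay at a leaf has mean duration
$\lambda$. Each visit of the underlying walk to $w^\delta$ produces on average
$1/\lambda$ stays at $w^*$. Counting also the initial stay, we get
\[
 M(v,w)=G_{\dreg_\delta}(v^\delta,w^\delta)+\lambda\one_{\{v=w\}}.
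\]
In particular $M(v,w)\le CL$ by lemma \ref{lem:pot}, which gives the first
claim.

Let $H(v,w)$ be the expectation of $\log|\zeta-w|$, where $\zeta$ is the point
at which Brownian motion from $v$ leaves $\dreg$. Apply lemma \ref{lem:pot},
and then lemma \ref{lem:exit} for the function $\log\max(|z-w|,r/2)$, whose
Lipschitz constant is $2/r$. The errors are $O(\delta/r)$ and
$O(\delta^{\alpha/4}/r)$, both of which are $O(r^5)$. We obtain
\[
 M(v,w)=\tfrac2\pi H(v,w)+O(r^5)+
 \begin{cases}
  -\frac2\pi\log|v-w|, & v\ne w,\\[2pt]
  \kappa+\frac2\pi\log\delta^{-1}+\lambda, & v=w.
 \end{cases}
\]
By the choice of $\lambda$, only the error term depends on $\delta$.

Let $Q_0$ and $M_0$ be the matrices for the mesh $\delta_0$, and let
$\|\cdot\|$ denote the largest absolute row sum. We have shown that
$\|M-M_0\|\le Cr^3$. Since
\[
 Q-Q_0=(I-Q_0)(M-M_0)(I-Q)
\]
and the outer factors have norm at most $2$, also $\|Q-Q_0\|\le Cr^3$. So the
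itineraries can be coupled in such a way that, as long as they agree, each
step (including the killing) separates them with probability at most $Cr^3$.
Multiplying by the expected length gives the second claim.
\end{proof}

\subsection{Local estimates}

\begin{lem}\label{lem:gaps}
With probability at least $1-\epsilon$, at all times up to $T$ the chain $X$
is within $\ell$ of the leaf it visited most recently.
\end{lem}

\begin{proof}
From any $x\in\dreg_\delta$, the chain has probability at least $c/L$ of
reaching a leaf or being stopped before it moves a distance $Cr$. If $x$ is
within $r$ of $\partial\dreg$, this follows from \eqref{eq:bdry}. If $x$ is
within $r$ of some $v\in V$, it follows from \eqref{eq:hit}, since the step
from $v^\delta$ to $v^*$ has probability at least $\frac13$. Hence, after
leaving a leaf, the chain moves a distance $\ell$ without reaching a leaf or
being stopped with probability at most $(1-c/L)^{c\ell/r}$. The expected
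number of departures from leaves is at most $CLr^{-2}$, and
$CLr^{-2}\exp(-cr^{-1/2}/L)\le\epsilon$.
\end{proof}

Call a path $\eta$ of the chain \emph{guarded} if each of its states is within
$\ell$ of a leaf that belongs to $\eta$.

\begin{lem}\label{lem:guard}
Let $\eta$ be a guarded path with $\diam\eta\ge\epsilon$ and
$d(\eta,\partial\dreg)\ge\epsilon^2$. The probability that $X$, started at any
state of $\eta$, is stopped without having been at a leaf of $\eta$ is at most
$\epsilon^3$.
\end{lem}

\begin{proof}
Let the chain run without stopping, and divide its trajectory into rounds. A
round starts at a state $y\in\eta$, continues until the chain is at distance
at least $4\ell$ from $y$, and then continues until the chain is on $\eta$
again. Condition on the past at the start of a round. By \eqref{eq:hit}, the
round visits a leaf of $\eta$ with probability at least $c/L$. By lemma
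\ref{lem:beurling}, it gets farther than $2\epsilon^3$ from $y$ with
probability at most $C(\ell/\epsilon^3)^\alpha\le C\epsilon^4$.

Consider the first $n=\lceil L^3\rceil$ rounds. Outside an event of
probability
\[
 (1-c/L)^n+Cn\epsilon^4\le\epsilon^3,
\]
they visit a leaf of $\eta$ and stay within $2n\epsilon^3<\epsilon^2-\delta$
of the starting point. In that case they do not reach $\partial_\delta\dreg$.
\end{proof}

\section{The proof core}

Let $Y_t=\LE_{V^*}(X[0,t])$ and $Y=Y_T$. The rule that builds $Y_t$ acts on
the leaves exactly as ordinary loop-erasure acts on the itinerary. So the
leaves of $Y$ are the $v^*$ with $v\in\LE(W_\delta)$. We regard
$\LE(W_\delta)$ as a finite subset of $\dreg$, and thus as an element of
$\Haus$.

\begin{lem}\label{lem:loops}
$\PP\big(d_\Haus(\LE(Y),\LE(W_\delta))>7\epsilon\big)\le C\epsilon^\alpha$.
\end{lem}

\begin{proof}
We define three likely events and show that together they force the distance
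to be at most $7\epsilon$.

Let $A_1$ be the event of lemma \ref{lem:gaps}. The last leaf of $Y_t$ is the
leaf most recently visited at time $t$. Hence on $A_1$ every initial segment
of every $Y_t$ is guarded.

Let $A_2$ be the event that the part of $X$ from the first time it is within
$\epsilon^2$ of $\partial\dreg$ until time $T$ has diameter less than
$\epsilon$. By \eqref{eq:bdry}, $A_2$ fails with probability at most
$C\epsilon^\alpha$.

Let $\tau_0=0$, and let $\tau_k$ be the first time after $\tau_{k-1}$ at which
$X$ is at distance at least $\epsilon$ from $X(\tau_{k-1})$, or $\infty$ if
there is no such time up to $T$. The position of $X$ is a bounded martingale,
so orthogonality of its increments gives
\[
 \epsilon^2\sum_{k\ge1}\PP(\tau_k\le T)\le\EE|X(T)-X(0)|^2\le C.
\]
When $\tau_k\le T$, let $\eta_k$ be the initial segment of $Y_{\tau_k}$ formed
by the entries that were appended no later than $\tau_{k-1}$. Call $k$
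\emph{bad} if $\tau_k\le T$, the path $\eta_k$ satisfies the hypotheses of
lemma \ref{lem:guard}, and $X[\tau_k,T]$ meets $\eta_k$ but none of its
leaves. The path $\eta_k$ is known at time $\tau_k$. So lemma \ref{lem:guard},
applied at the first time from $\tau_k$ on at which $X$ is on $\eta_k$, gives
$\PP(k\text{ is bad})\le\epsilon^3\,\PP(\tau_k\le T)$. Thus the event $A_3$
that no $k$ is bad fails with probability at most $C\epsilon$.

Assume that $A_1$, $A_2$ and $A_3$ hold. We claim that every loop of $Y$ stays
within $6\epsilon$ of its starting point. If not, $Y$ has three entries,
appended at times $s<u<t$, such that
\[
 X(s)=X(t),\qquad |X(u)-X(s)|>6\epsilon.
\]
Choose $k$ with $\tau_{k-1}<u\le\tau_k$. From time $\tau_{k-1}$ to time
$\min(\tau_k,T)$ the chain is within $4\epsilon$ of $X(u)$. Hence
$s<\tau_{k-1}$ and $\tau_k<t\le T$. The entry appended at time $u$ is never
removed, so $\eta_k$ is a proper initial segment of $Y_u$, and it contains the
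entry appended at time $s$. Now observe the following.
\begin{itemize}
\item The path $\eta_k$ is guarded, by $A_1$.
\item We have $d(\eta_k,\partial\dreg)\ge\epsilon^2$ by $A_2$, because
$\eta_k\subset X[0,\tau_{k-1}]$ and $\diam X[\tau_{k-1},T]\ge\epsilon$.
\item The entry that follows $\eta_k$ in $Y_u$ was appended during
$(\tau_{k-1},u]$. So $\eta_k$ ends within $4\epsilon+\delta$ of $X(u)$. As it
contains $X(s)$, its diameter is at least $\epsilon$.
\item The path $X[\tau_k,T]$ meets $\eta_k$, at time $t$. It visits no leaf of
$\eta_k$, since such a visit would cut the path back to that leaf, and then
$Y$ would have no entry appended at time $u$.
\end{itemize}
So $k$ is bad, contrary to $A_3$. This proves the claim.

The path $Y$ is obtained from $\LE(Y)$ by inserting loops, so by the claim
$d_\Haus(\LE(Y),Y)\le6\epsilon$. Since $Y$ is guarded,
$d_\Haus(Y,\LE(W_\delta))\le\ell+2\delta\le\epsilon$.
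\end{proof}

\begin{mainlem}
Suppose that $\dreg$ has no punctures, and let $\beta=\alpha^3/336$. If
$\delta_0$ is small enough, $\frac12\delta_0\le\delta\le\delta_0$, and $F$ is
a $1$-Lipschitz function on $\Haus$, then
\[
 |\EE F(\LE(R_\delta))-\EE F(\LE(R_{\delta_0}))|\le C\delta_0^\beta.
\]
\end{mainlem}

\begin{proof}
Apply lemma \ref{lem:cao} with $\Omega=\dreg_\delta\cup V^*$ and $U=V^*$. It
shows that $\LE(Y)$ has the law of $\LE(X)$, which as an element of $\Haus$ is
$\LE(R_\delta)$. The oscillation of $F$ is at most $\diam\dreg$, so lemma
\ref{lem:loops} gives
\[
 |\EE F(\LE(R_\delta))-\EE F(\LE(W_\delta))|\le C\epsilon^\alpha.
\]
This holds in particular for the mesh $\delta_0$. By lemma \ref{lem:itin},
\[
 |\EE F(\LE(W_\delta))-\EE F(\LE(W_{\delta_0}))|\le CLr.
\]
Finally, $Lr\le\epsilon^\alpha=\delta_0^\beta$.
\end{proof}

\section{The limit process}\label{sec:limit}

Punctures are now allowed again. The theorem of \cite{K02} is the case
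$\delta=2^{-n}$ of the following.

\begin{thm*}
Let $\dreg\subset\CC$ be open, bounded and finitely connected, and let
$a\in\dreg$. Let $\mu_\delta$ be the law of the loop-erasure of simple random
walk on $\delta\ZZ^2$, started at a vertex nearest to $a$ and stopped on
$\partial_\delta\dreg$. As $\delta\to0$, the measures $\mu_\delta$ converge
weakly on the space of closed subsets of $\overline\dreg$ with the Hausdorff
metric.
\end{thm*}

\begin{proof}
Suppose first that there are no punctures. Apply the main lemma along
$\delta_0,\frac12\delta_0,\frac14\delta_0,\dots$ and sum the geometric series.
For every $1$-Lipschitz $F$ this gives
\begin{equation}\label{eq:rate}
 |\mu_\delta(F)-\mu_{\delta_0}(F)|\le C\delta_0^\beta
 \qquad\text{for all }\delta\le\delta_0.
\end{equation}
So $\mu_\delta(F)$ converges for every Lipschitz $F$. Such functions are dense
in the continuous functions on the compact space $\Haus$, and therefore
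$\mu_\delta$ converges weakly.

In general, let $\dreg'$ be $\dreg$ with its finitely many punctures filled
in. It is open, bounded and finitely connected, has no punctures, and has the
same closure as $\dreg$. For small $\delta$, the set $\partial_\delta\dreg$
consists of $\partial_\delta\dreg'$ and at most two vertices within $\delta$
of each puncture. Such a vertex $y$ is at distance at least $c$ from $a$ and
from $\partial\dreg'$. By lemma \ref{lem:pot}, the walk stopped on
$\partial_\delta\dreg'$ visits it with probability
\[
 \frac{G_{\dreg'_\delta}(a^\delta,y)}{G_{\dreg'_\delta}(y,y)}
 \le\frac{C}{\log\delta^{-1}}.
\]
So the stopped walks in $\dreg$ and in $\dreg'$ coincide with probability
tending to $1$, and the theorem for $\dreg$ follows from the theorem for
$\dreg'$.
\end{proof}

\begin{rem*}
When there are no punctures, \eqref{eq:rate} gives a power-law rate of
convergence in the Wasserstein distance, with an absolute exponent and no
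smoothness assumption on the boundary. For the L\"owner driving function in
simply connected domains, a rate was obtained in \cite{BJK13}.
\end{rem*}

\subsection{Extensions}

The following comments are not used above, and we do not prove them in detail.

\begin{itemize}
\item The proof of lemma \ref{lem:loops} matches the points of $\LE(Y)$ and
$\LE(W_\delta)$ in their order. So the argument should also give convergence
of curves up to reparametrization.
\item The parameter $\lambda$ may vary from leaf to leaf in a bounded subset
of $[1,\infty)$. A map $\varphi$ that is conformal near $\overline\dreg$
preserves the main term of $M(v,w)$ for $v\ne w$, and adds
$\frac2\pi\log|\varphi'(v)|$ on the diagonal. The leaves can absorb this term
too, which suggests a proof of conformal invariance along the same lines.
\item The method is two-dimensional. On $\delta\ZZ^3$ the walk hits a given
distant vertex with probability of order $\delta$, so it would miss a net as
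coarse as ours.
\end{itemize}

\end{document}
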